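\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short derivation of the energy of dilute Bose gases]{A short derivation of the ground state energy of dilute Bose gases with two-body and three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give a short, self-contained proof that the ground state energy per unit volume of a dilute Bose gas with repulsive two-body and three-body interactions is $4\pi a\rho^2+\frac16 b\rho^3$ to leading order. This theorem is due to Visconti (2024) \cite{Vis}. Our upper bound uses a trial state whose kinetic energy has no cross terms. Our lower bound uses the Cauchy--Schwarz and Poincar\'e inequalities in place of the usual Dyson lemmas and Temple's inequality. One argument treats both interactions, and the error depends only on the density and the range of the potentials.

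\tableofcontents

\section{Introduction}

In a dilute Bose gas, the leading contribution to the energy comes from isolated collisions. When the particles interact through a repulsive pair potential $V$ with scattering length $a(V)$, the ground state energy per unit volume at low density $\rho$ is
\[
	4\pi a(V)\rho^2(1+o(1)).
\]
The upper bound is due to Dyson \cite{Dys} and the lower bound to Lieb--Yngvason \cite{LY}. For the next order we refer to \cite{YY,FS,BBCOS}.

For a repulsive three-body potential $W$ with scattering energy $b_\cM(W)$, Nam--Ricaud--Triay \cite{NRTground}, building on \cite{NRTcond}, obtained the analogous formula
\[
	\tfrac16 b_\cM(W)\rho^3(1+o(1)).
\]
Junge--Visconti \cite{JV} later found a proof of the upper bound by means of a Jastrow product, which also covers hard cores.

When both potentials are present, the two contributions add up. This was conjectured in \cite{NRTreview} and proven by Visconti \cite{Vis}, who combined the methods of \cite{LY,NRTground,JV}. The purpose of this paper is to give a simpler proof of that theorem. Apart from the existence of the thermodynamic limit, which is part of the statement, we use only textbook facts about Sobolev spaces and harmonic functions.

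\subsection{Model presentation}

Let $\Lambda_L=(-L/2,L/2)^3$. The Hamiltonian of $N$ bosons in $\Lambda_L$ is
\[
	H_{N,L}=\sum_{i=1}^N-\Delta_i+\sum_{i<j}V(x_i-x_j)+\sum_{i<j<l}W(x_i-x_j,x_i-x_l).
\]
We use Neumann boundary conditions. Thus the ground state energy $E(N,L)$ is the infimum of the quadratic form of $H_{N,L}$ over the symmetric, $L^2$-normalised functions in $H^1(\Lambda_L^N)$.

\begin{assumption}[Potentials]\label{ass}
The functions $V\in L^1(\R^3)$ and $W\in L^1(\R^6)$ are nonnegative and vanish outside the ball of radius $R_0$ about the origin. The expressions $V(x_1-x_2)$ and $W(x_1-x_2,x_1-x_3)$ are invariant under permutations of the particles.
\end{assumption}

The quantity of interest is the thermodynamic limit (see \cite{Rue} for its existence)
\[
	e(\rho,V,W)=\lim_{\substack{N\to\infty\\ N/L^3\to\rho}}\frac{E(N,L)}{L^3}.
\]
The scattering length of $V$ and the scattering energy of $W$ are given by
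\begin{align}
	8\pi a(V)&=\inf_{g\in D^1(\R^3)}\int_{\R^3}\big(2|\nabla g|^2+V|1-g|^2\big),\label{eq:a}\\
	b_\cM(W)&=\inf_{g\in D^1(\R^6)}\int_{\R^6}\big(2|\cM\nabla g|^2+W|1-g|^2\big),
	\qquad \cM=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}^{1/2}.\label{eq:b}
\end{align}
Here $\cM$ acts on $\R^3\times\R^3$, and $D^1(\R^d)$ is the homogeneous Sobolev space of \cite[Chapter 8]{LL}. By the Sobolev inequality, it consists of the functions $g\in L^{2d/(d-2)}$ with $\nabla g\in L^2$, and it is a Hilbert space for the norm $\|\nabla g\|_2$.

\subsection{Dilute regime}

In \cite{Vis}, the gas is called dilute when
\[
	Y=\rho\mathfrak a^3\to0,\qquad\text{where}\quad \mathfrak a=\max\big(a(V),\rho b_\cM(W)\big),
\]
and it is assumed that $R_0\le K\mathfrak a$ for a fixed constant $K$. We work with the single parameter
\[
	\gamma=\rho R_0^3 .
\]
Since $R_0\le K\mathfrak a$ implies $\gamma\le K^3Y$, the regime $\gamma\to0$ contains that of \cite{Vis}.

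\subsection{Main result}

\begin{theorem}\label{thm}
There are universal constants $\gamma_0,C>0$ with the following property. If $V$ and $W$ satisfy Assumption~\ref{ass} and $\gamma=\rho R_0^3\le\gamma_0$, then
\begin{equation}\label{eq:main}
	\big(1-C\gamma^{1/29}\big)\,p(\rho)\le e(\rho,V,W)\le\big(1+C\gamma^{1/4}\big)\,p(\rho),
\end{equation}
where $p(\rho)=4\pi a(V)\rho^2+\frac16b_\cM(W)\rho^3$. In particular, if $R_0/\mathfrak a$ stays bounded and $Y\to0$, then
\begin{equation}\label{eq:mainY}
	e(\rho,V,W)=\Big(4\pi a(V)\rho^2+\frac16b_\cM(W)\rho^3\Big)\big(1+\mathcal O(Y^{1/29})\big).
\end{equation}
\end{theorem}

Formula \eqref{eq:mainY} is the main theorem of \cite{Vis}, with an explicit exponent. It follows from \eqref{eq:main} because $\gamma\le K^3Y$. We add three comments.

\begin{enumerate}
\item The estimate \eqref{eq:main} says more than \eqref{eq:mainY}. One always has $b_\cM(W)\le CR_0^4$ (Lemma~\ref{lem:scat}), so $R_0\le K\mathfrak a$ forces $\rho b_\cM(W)\le CK^4Y\mathfrak a$. The three-body term in \eqref{eq:mainY} is therefore absorbed by the error. In \eqref{eq:main} either term may dominate. For instance, fix nonzero $V$ and $W$, and consider the pair of potentials $\rho^{-2}V(\cdot/\rho)$ and $W$ as $\rho\to0$. Then $\gamma\to0$, and both terms are of order $\rho^3$.
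\item The potential $V$ need not be radial, and hard cores can be included (Remark~\ref{rem:hc}).
\item We have not optimised the exponents. Better ones are known when only one of the potentials is present \cite{Dys,LY,JV}.
\end{enumerate}

\subsection{Strategy of the proof}

We call a set $I$ of two or three particle labels a \emph{cluster}. Once its centre of mass is removed, a cluster of $k$ particles is a single particle in dimension $3(k-1)$, and nothing below depends on whether $k=2$ or $k=3$.

\medskip\noindent
\textit{Lower bound.} We keep two ideas from earlier proofs. The first is the division into Neumann boxes, together with superadditivity, from \cite{LY}. The second is to use the kinetic energy of a cluster only where it is far from all other particles, as in \cite{NRS,NRTground}. That this can be done for pairs and triples at the same time is the key observation of \cite{Vis}.

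Within a box, the proof in \cite{Vis} applies two different Dyson lemmas to obtain soft potentials, sets aside a fraction of the kinetic energy, and estimates first and second moments for Temple's inequality. We argue more directly. By the Poincar\'e inequality, a state of low energy in a small box is close to the constant $1$ in $L^2$. By the Cauchy--Schwarz inequality, the energy of an isolated cluster is at least its scattering energy times the square of an average of the state. This average is close to $1$, which gives the bound.

The second step is a weak, rank-one form of Dyson's lemma \cite{Dys}. Applying Cauchy--Schwarz against the scattering solution is a device from the generalised Dyson lemma of Lieb--Seiringer--Solovej \cite{LSS}. The use of Poincar\'e inequalities to show that a state is nearly constant goes back to Lieb--Seiringer \cite{LS}.

\medskip\noindent
\textit{Upper bound.} Let $\varphi_I$ be a truncated scattering solution for the cluster $I$. The trial state of \cite{JV,Vis} is the Jastrow product \cite{Jas} of the $\varphi_I$ over all clusters. Since clusters overlap, its energy in \cite{Vis} consists of seven terms, five of which are cross terms. We take instead
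\[
	F=\min_{\cP}\prod_{I\in\cP}\varphi_I ,
\]
where $\cP$ runs over the families of \emph{pairwise disjoint} clusters. At each point, $F$ equals a product of functions of separate variables, so no cross term appears. Yet $F\le\varphi_I$ for every $I$, so every interaction is accounted for. Dyson's nearest-neighbour state \cite{Dys} also involves minima, but it has one for each particle and does produce cross terms. To our knowledge, the state $F$ has not been used before. We estimate its norm by removing one particle at a time, as in \cite{Dys}, using the remark of \cite{JV} that a particle far from all others drops out of the three-body factors too.

\medskip\noindent
\textbf{Organisation of the paper.} Section~\ref{sec:scat} treats the scattering problem. The two inequalities in \eqref{eq:main} are proven in Sections~\ref{sec:low} and~\ref{sec:up}, which are independent of each other.

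\medskip\noindent
\textbf{Notations.} The letter $C$ stands for universal constants. We write $v_I=V(x_i-x_j)$ if $I=\{i,j\}$ and $v_I=W(x_i-x_j,x_i-x_l)$ if $I=\{i,j,l\}$. The quadratic form of the Hamiltonian is then
\[
	\cE(\Psi)=\int\Big(|\nabla\Psi|^2+\sum_Iv_I|\Psi|^2\Big).
\]

\section{Scattering energy}\label{sec:scat}

\subsection{Relative coordinates}

Let $k\in\{2,3\}$ and $d=3(k-1)$. We write the positions of $k$ particles as $x_i=c+y_i$, where $c$ is their centre of mass and $y$ belongs to the $d$-dimensional Euclidean space
\[
	X_k=\{y\in(\R^3)^k:\ y_1+\dots+y_k=0\}.
\]
Let $B_r=\{y\in X_k:|y|<r\}$, and normalise the Lebesgue measure on $X_k$ by $\mathrm dx=\mathrm dc\dd y$. As $X_k$ is orthogonal to the translations,
\begin{equation}\label{eq:com}
	\sum_{i=1}^k|\nabla_{x_i}\Psi|^2=\frac1k|\nabla_c\Psi|^2+|\nabla_y\Psi|^2 .
\end{equation}

The differences $z=(x_1-x_2,\dots,x_1-x_k)$ are linear coordinates on $X_k$, with $\mathrm dz=\mathrm dy$ and $|z|^2=|y|^2+k|y_1|^2\ge|y|^2$. Hence $v_2(y)=V(z)$ and $v_3(y)=W(z)$ vanish for $|y|>R_0$. For a function $g$ of $z$ alone, \eqref{eq:com} and the chain rule give
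\[
	|\nabla_yg|^2=\Big|\sum_j\nabla_{z_j}g\Big|^2+\sum_j|\nabla_{z_j}g|^2 .
\]
This equals $2|\nabla_zg|^2$ if $k=2$, and $2|\cM\nabla_zg|^2$ if $k=3$. With $b_2=8\pi a(V)$ and $b_3=b_\cM(W)$, the definitions \eqref{eq:a} and \eqref{eq:b} therefore both read
\begin{equation}\label{eq:bk}
	b_k=\inf_{g\in D^1(X_k)}Q_k(1-g),\qquad Q_k(\psi)=\int_{X_k}\big(|\nabla\psi|^2+v_k|\psi|^2\big).
\end{equation}

\subsection{Scattering solution}

The following facts are standard; see \cite{NRTcond,RT}. We include the proof for completeness.

\begin{lemma}[Scattering solution]\label{lem:scat}
We have $b_k\le CR_0^{d-2}$. There is a permutation-symmetric function $f_k:X_k\to[0,1]$ such that $Q_k(f_k)=\int v_kf_k=b_k$,
\begin{equation}\label{eq:EL}
	\int_{X_k}\big(\nabla f_k\cdot\nabla u+v_kf_ku\big)=0
\end{equation}
for all real $u\in D^1(X_k)$ with $Q_k(u)<\infty$, and
\begin{equation}\label{eq:decay}
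	1-f_k(y)\le\frac{CR_0}{|y|},\qquad|\nabla f_k(y)|\le\frac{Cb_k}{|y|^{d-1}}\qquad\text{for }|y|\ge2R_0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. The bound on $b$ follows by choosing in \eqref{eq:bk} a cut-off $g$ that equals $1$ on $B_{R_0}$, vanishes outside $B_{2R_0}$ and satisfies $|\nabla g|\le 1/R_0$.

Taking the real part of $g$, truncating it to $[0,1]$ and averaging it over permutations do not increase $Q(1-g)$. So there is a minimising sequence of symmetric functions with values in $[0,1]$. A subsequence converges weakly in $D^1$ and almost everywhere. Its limit $\omega$ is a minimiser, by weak lower semicontinuity and Fatou's lemma. Set $f=1-\omega$. Then \eqref{eq:EL} is the Euler--Lagrange equation, and the choice $u=\omega$ gives $\int vf=Q(f)=b$.

By \eqref{eq:EL} we have $-\Delta\omega=vf$, so $\omega$ is the Newton potential
\[
	\omega(y)=c_d\int_{X}\frac{(vf)(y')}{|y-y'|^{d-2}}\dd y' .
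\]
Indeed, the difference of the two sides is harmonic and belongs to $L^{2d/(d-2)}$ near infinity, so it vanishes by the mean value property. The function $vf\ge0$ has integral $b$ and vanishes for $|y'|>R_0$. For $|y|\ge2R_0$, this gives $|\nabla\omega(y)|\le Cb|y|^{1-d}$ and $\omega(y)\le Cb|y|^{2-d}\le CR_0/|y|$.
\end{proof}

\section{Lower bound}\label{sec:low}

We first consider $n$ particles in the unit cube $\Lambda=\Lambda_1$. Let $E_n$ be the infimum of $\cE(\Psi)$ over all normalised $\Psi\in H^1(\Lambda^n)$, symmetric or not, and let $E_0=0$. We compare $E_n$ with the sum of the scattering energies of all clusters,
\[
	S_n=\sum_Ib_{|I|}=\binom n2b_2+\binom n3b_3 .
\]

\begin{proposition}[Energy in the unit cube]\label{prop}
For all $n\ge0$ and $4R_0\le r\le1$,
\[
	E_n\ge S_n\Big(1-C\big(r+nr^3+r^{-3}\sqrt{S_n}\big)\Big).
\]
\end{proposition}

\subsection{A rank-one Dyson lemma}

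\begin{lemma}\label{lem:dyson}
Let $k\in\{2,3\}$ and $r\ge4R_0$. There is a function $U_k:B_r\to\R$ with $\int U_k=1$ and $\|U_k\|_2\le Cr^{-d/2}$ such that, for all real $\psi\in H^1(B_r)$,
\begin{equation}\label{eq:dyson}
	\int_{B_r}\big(|\nabla\psi|^2+v_k\psi^2\big)\ge b_k\Big(\int_{B_r}U_k\psi\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. If $b=0$, take $U$ constant. Otherwise choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$, $\chi=1$ on $B_{r/2}$ and $|\nabla\chi|\le C/r$, and set
\[
	U=-b^{-1}\nabla f\cdot\nabla\chi .
\]
By \eqref{eq:decay} we have $|U|\le Cr^{-d}$, which gives the bound on $\|U\|_2$. We may assume that the left-hand side of \eqref{eq:dyson} is finite. Then \eqref{eq:EL} with $u=\chi\psi$ reads
\[
	b\int_{B_r}U\psi=\int_{B_r}\chi\,\big(\nabla f\cdot\nabla\psi+vf\psi\big).
\]
For $\psi=1$ the right-hand side is $\int vf=b$, so $\int U=1$. In general, by the Cauchy--Schwarz inequality, its square is at most $Q(f)=b$ times the left-hand side of \eqref{eq:dyson}.
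\end{proof}

\subsection{Proof of Proposition~\ref{prop}: energy in the unit cube}

\begin{proof}
Let $n\ge2$, the other cases being trivial, and let $\Psi\in H^1(\Lambda^n)$ be normalised. Passing to $|\Psi|$, we may assume that $\Psi\ge0$. We may also assume that $\cE(\Psi)\le S_n$, since otherwise $\cE(\Psi)$ already satisfies the required bound. The mean $s=\int\Psi$ lies in $[0,1]$, and the Poincar\'e inequality on a unit cube holds with constant $\pi^{-2}$ in every dimension. Hence
\begin{equation}\label{eq:poincare}
	\|\Psi-1\|_2^2=2(1-s)\le2(1-s^2)=2\|\Psi-s\|_2^2\le\frac2{\pi^2}\|\nabla\Psi\|_2^2\le S_n .
\end{equation}

For a cluster $I$ of size $k$, let $c_I$ be its centre of mass and $y_I\in X_k$ its relative coordinate. Let $w=(c_I,(x_j)_{j\notin I})$ denote the remaining variables, and define
\[
	G_I=\big\{w\in\Lambda^{n-k+1}:\ \operatorname{dist}(c_I,\partial\Lambda)>r,\ \ |x_j-c_I|>3r\text{ for all }j\notin I\big\}.
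\]
A union bound gives $1-C(r+nr^3)\le|G_I|\le1$. On the set $\Omega_I=\{y_I\in B_r,\ w\in G_I\}$, every particle of $I$ is within distance $r$ of $c_I$. In particular $\Omega_I\subset\Lambda^n$.

If two distinct clusters $I$ and $J$ share a label $i$, then $\Omega_I$ and $\Omega_J$ are disjoint. Indeed, up to exchanging $I$ and $J$, there is a label $j\in J\setminus I$. On $\Omega_I\cap\Omega_J$ we would have
\[
	|x_j-c_I|\le|x_j-c_J|+|c_J-x_i|+|x_i-c_I|<3r,
\]
contrary to the definition of $G_I$. Together with \eqref{eq:com}, this shows that
\[
	\sum_I\mathbf 1_{\Omega_I}|\nabla_{y_I}\Psi|^2\le\sum_{i=1}^n|\nabla_{x_i}\Psi|^2\sum_{I\ni i}\mathbf 1_{\Omega_I}\le|\nabla\Psi|^2 .
\]

We now apply Lemma~\ref{lem:dyson} at fixed $w$, and then use $t^2\ge1+2(t-1)$ and $\int U_{|I|}=1$:
\begin{align*}
	\cE(\Psi)&\ge\sum_I\int_{\Omega_I}\big(|\nabla_{y_I}\Psi|^2+v_I\Psi^2\big)
	\ge\sum_Ib_{|I|}\int_{G_I}\Big(\int_{B_r}U_{|I|}\Psi\dd y_I\Big)^2\dd w\\
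	&\ge\sum_Ib_{|I|}\Big(|G_I|+2\int_{\Omega_I}U_{|I|}(y_I)\,(\Psi-1)\Big).
\end{align*}
By the Cauchy--Schwarz inequality, $|G_I|\le1$ and \eqref{eq:poincare}, the last integral has modulus at most $\|U_{|I|}\|_2\|\Psi-1\|_2\le Cr^{-3}\sqrt{S_n}$. This proves the proposition.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm}: division into unit cubes}

\begin{proof}
We first choose the unit of length. For $\ell>0$, the substitution
\[
	(\rho,V,W,R_0)\mapsto\big(\ell^3\rho,\ \ell^2V(\ell\,\cdot),\ \ell^2W(\ell\,\cdot),\ R_0/\ell\big)
\]
leaves $\gamma$ unchanged and multiplies both $e(\rho,V,W)$ and $p(\rho)$ by $\ell^5$. We may thus assume that
\[
	\rho=\gamma^{-1/29},\qquad\text{that is,}\qquad R_0=\rho^{-10}.
\]
In these units $\rho$ is large. Let $m=\lfloor5\rho\rfloor$, so that $m\ge4\rho+2$. For $n\le m$, Lemma~\ref{lem:scat} gives $S_n\le C(\rho^2R_0+\rho^3R_0^4)\le C\rho^{-8}$. Proposition~\ref{prop} with $r=1/\rho$ then yields
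\begin{equation}\label{eq:small}
	E_n\ge(1-\delta)S_n\quad\text{for }n\le m,\qquad\text{with }\delta=C/\rho<1 .
\end{equation}

Extend $p(t)=b_2t^2/2+b_3t^3/6$ by zero to $t<0$, which gives a convex function on $\R$. We claim that, for all $n\ge0$,
\begin{equation}\label{eq:tangent}
	E_n\ge(1-\delta)\,T(n),\qquad\text{where}\quad T(t)=p(\rho)+p'(\rho)(t-2-\rho).
\end{equation}
For $n\le m$, this follows from \eqref{eq:small} and $S_n\ge p(n-2)\ge T(n)$. For $n>m$, we use the superadditivity $E_{n+n'}\ge E_n+E_{n'}$, obtained by dropping the interactions between two groups of particles. It gives
\[
	E_n\ge\Big\lfloor\frac nm\Big\rfloor E_m\ge(1-\delta)\,n\,\frac{S_m}{2m},
	\qquad
	\frac{S_m}{2m}=\frac{m-1}4\,b_2+\frac{(m-1)(m-2)}{12}\,b_3\ge p'(\rho).
\]
Since $p(\rho)\le\rho p'(\rho)$, we have $np'(\rho)\ge T(n)$, and \eqref{eq:tangent} follows.

Finally, let $L$ be an integer and divide $\Lambda_L$ into $L^3$ unit cubes. Split $\Lambda_L^N$ according to the cube in which each particle lies, and on each piece drop the interactions between different cubes. Using \eqref{eq:tangent} and the fact that $T$ is affine, we get
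\[
	E(N,L)\ge\min_{n_1+\dots+n_{L^3}=N}\ \sum_{q=1}^{L^3}E_{n_q}\ge(1-\delta)L^3\,T(N/L^3).
\]
Hence $e(\rho,V,W)\ge(1-\delta)\big(p(\rho)-2p'(\rho)\big)$. As $p'(\rho)\le3p(\rho)/\rho$ and $1/\rho=\gamma^{1/29}$, this is the lower bound in \eqref{eq:main}.
\end{proof}

\section{Upper bound}\label{sec:up}

We use the following property of real functions $u,\tilde u\in H^1$: their minimum is in $H^1$, and $\nabla u=\nabla\tilde u$ almost everywhere on the set $\{u=\tilde u\}$ \cite[Sections 6.18 and 6.19]{LL}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm}]
Let $r=R_0\gamma^{-1/4}$, so that $R_0/r=\rho r^3=\gamma^{1/4}$. By \eqref{eq:decay}, for small $\gamma$ we have $f_k\ge1-\eta$ outside $B_r$, with $\eta=C\gamma^{1/4}<1$. The symmetric functions $\varphi_k=\min\big(1,f_k/(1-\eta)\big)$ therefore satisfy
\begin{equation}\label{eq:phi}
	0\le\varphi_k\le1,\qquad\varphi_k=1\ \text{ outside }B_r,\qquad Q_k(\varphi_k)\le(1-\eta)^{-2}b_k .
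\end{equation}
For a cluster $I$ with relative coordinate $y_I$, we write $\varphi_I=\varphi_{|I|}(y_I)$.

A \emph{packing} of a set $A\subset\{1,\dots,N\}$ is a possibly empty family $\cP$ of pairwise disjoint clusters contained in $A$. We define
\[
	\Phi_\cP=\prod_{I\in\cP}\varphi_I,\qquad F_A=\min_{\cP\text{ packing of }A}\Phi_\cP,\qquad Z_n=\int_{\Lambda_L^n}F_{\{1,\dots,n\}}^2,
\]
with $Z_0=1$. Each $F_A$ is a bounded, symmetric $H^1$ function of the variables $(x_i)_{i\in A}$. Our trial state is $F=F_{\{1,\dots,N\}}$.

\medskip\noindent
\textit{The energy.} Adding a cluster $I$ to a packing of its complement $I^c$ gives a packing of $\{1,\dots,N\}$. Hence
\begin{equation}\label{eq:remove}
	F\le\varphi_IF_{I^c}\qquad\text{for every cluster }I .
\end{equation}
Fix a packing $\cP$. Its clusters involve separate variables, so almost everywhere on $\{F=\Phi_\cP\}$ we have
\[
	|\nabla F|^2=|\nabla\Phi_\cP|^2=\sum_{I\in\cP}|\nabla\varphi_I|^2\,\Phi_{\cP\setminus\{I\}}^2\le\sum_{I\in\cP}|\nabla\varphi_I|^2F_{I^c}^2 .
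\]
For the last step, note that on this set \eqref{eq:remove} reads $\varphi_I\Phi_{\cP\setminus\{I\}}\le\varphi_IF_{I^c}$, and that $\nabla\varphi_I=0$ almost everywhere on $\{\varphi_I=0\}$. The finitely many sets $\{F=\Phi_\cP\}$ cover $\Lambda_L^N$. Using \eqref{eq:remove} also for the potentials, we conclude that almost everywhere
\[
	|\nabla F|^2+\sum_Iv_IF^2\le\sum_I\big(|\nabla\varphi_I|^2+v_I\varphi_I^2\big)F_{I^c}^2 ,
\]
where the sums run over all clusters. In each term on the right, the two factors depend on separate variables, and the centre of mass of $I$ lies in $\Lambda_L$. Integrating gives
\begin{equation}\label{eq:energy}
	\cE(F)\le\sum_{k=2}^3\binom Nk L^3\,Q_k(\varphi_k)\,Z_{N-k}.
\end{equation}

\medskip\noindent
\textit{The norm.} Suppose that $|x_n-x_j|\ge2r$ for all $j<n$. Then every cluster $I\subset\{1,\dots,n\}$ containing $n$ has $|y_I|\ge r$, so that $\varphi_I=1$. Consequently $F_{\{1,\dots,n\}}=F_{\{1,\dots,n-1\}}$ at such points. Restricting the integral over $x_n$ to them, we find
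\begin{equation}\label{eq:norm}
	Z_n\ge(L^3-CNr^3)\,Z_{n-1}\qquad\text{for }1\le n\le N .
\end{equation}
The factor $L^3-CNr^3$ is positive when $\gamma$ is small and $N/L^3$ is close to $\rho$. In particular $Z_N>0$.

\medskip
Combining \eqref{eq:phi}, \eqref{eq:energy} and \eqref{eq:norm}, we obtain
\[
	\frac{E(N,L)}{L^3}\le\frac{\cE(F)}{L^3Z_N}\le(1-\eta)^{-2}\sum_{k=2}^3\frac{b_k}{k!}\Big(\frac N{L^3-CNr^3}\Big)^k .
\]
In the thermodynamic limit, this becomes
\[
	e(\rho,V,W)\le(1-\eta)^{-2}(1-C\rho r^3)^{-3}p(\rho)\le\big(1+C\gamma^{1/4}\big)p(\rho),
\]
which completes the proof of Theorem~\ref{thm}.
\end{proof}

\begin{remark}[Hard cores]\label{rem:hc}
Integrability can be dropped from Assumption~\ref{ass}: for measurable potentials with values in $[0,\infty]$, the bounds \eqref{eq:main} hold for the lower and upper limits of $E(N,L)/L^3$. To see this, apply Lemma~\ref{lem:scat} to $\min(v_k,j)$, which gives $b_k^{(j)}$ and $f_k^{(j)}$. As $j\to\infty$, a subsequence of $1-f_k^{(j)}$ converges weakly in $D^1$ and almost everywhere to some $1-f_k$. Lower semicontinuity and Fatou's lemma give $b_k\le Q_k(f_k)\le\lim_jb_k^{(j)}\le b_k$. The lower bound now follows from that for the truncated potentials. The proof of the upper bound is unchanged, since $f_k$ is symmetric, takes values in $[0,1]$ and inherits the first estimate in \eqref{eq:decay}.
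\end{remark}

\end{document}
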